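\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,esint}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{ThA}{Theorem}
\renewcommand{\theThA}{\Alph{ThA}}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Remark}[Th]{Remark}

\newcommand{\R}{\mathbb{R}^{n}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\X}{\operatorname{X}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\av}[1]{\langle f\rangle_{#1}}

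\title[A short proof of the almost sharp trace theorem]{A short proof of the almost sharp trace theorem for Sobolev $W_{p}^{1}(\mathbb{R}^{n})$-spaces on compact sets. The case $p\in(1,n]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p\in(1,n]$ and let $S\subset\R$ be a compact set of positive $d^{*}$-Hausdorff content, where $d^{*}>n-p$. Tyulenev placed an intrinsically defined space between the trace spaces of $W^{1}_{p}(\R)$ and $W^{1}_{p-\varepsilon}(\R)$ on $S$, and constructed a bounded linear extension operator from it into $W^{1}_{p-\varepsilon}(\R)$. We give a short proof of this theorem, for the same space, the same operator and the same range of parameters. All the combinatorics is carried by one bounded supermartingale on the dyadic tree.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The trace problem asks which functions on a closed set $S\subset\R$ are restrictions of elements of $W^{1}_{p}(\R)$, and whether they can be extended by a bounded linear operator. If $p\in(1,n]$, a Sobolev function has well-defined values $\cH^{d^{*}}$-almost everywhere for each $d^{*}\in(n-p,n]$. Its restriction to $S$, taken modulo $\cH^{d^{*}}$-null sets, is called its \textit{$d^{*}$-trace}, and $W^{1}_{p}(\R)|^{d^{*}}_{S}$ denotes the space of such traces. This paper concerns the following form of the problem, posed and solved by Tyulenev \cite{T}.

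\medskip
\textbf{Problem.} \textit{Let $p\in(1,n]$ and $d^{*}\in(n-p,n]$, let $S$ be compact with $\cH^{d^{*}}_{\infty}(S)>0$, and let $0<\varepsilon<\min\{p-(n-d^{*}),p-1\}$.}

(\textbf{Q}1) \textit{Find an intrinsically normed space $\X$ with continuous inclusions}
\[
W^{1}_{p}(\R)|^{d^{*}}_{S}\subset\X\subset W^{1}_{p-\varepsilon}(\R)|^{d^{*}}_{S}.
\]

(\textbf{Q}2) \textit{Find a bounded linear extension operator from $\X$ into $W^{1}_{p-\varepsilon}(\R)$.}
\medskip

We first recall the earlier work.

(\textbf{H}1) Sharp descriptions, with $\varepsilon=0$, are known for Ahlfors--David regular sets \cite{JW} and, when $p>n$, for all closed sets \cite{Sh}.

(\textbf{H}2) Rychkov \cite{Ry} built extension operators for $d$-thick sets from averages against Frostman measures. Vodop'yanov and Tyulenev \cite{VT} obtained a sharp description of the traces of $W^{1}_{p}(\R)$ on such sets through a maximal function of Calder\'on's type \cite{Cal}. Besov and Lizorkin--Triebel spaces on thick sets are treated in \cite{Ch}.

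(\textbf{H}3) For arbitrary compact sets, the only proof known to us is that of \cite{T}. It uses three results from the separate paper \cite{T2}, which develops ideas of Netrusov: a canonical decomposition of the family of thick cubes, a packing theorem, and a theorem on cavities. To these it adds the combinatorics of shadows and icebergs, product formulas for the approximating sequence, a splitting of level sets into good and bad parts, and trace inequalities for potentials and fractional maximal functions.

Our purpose is to prove the main theorem of \cite{T} (Theorem 8.3 of the arXiv version, Theorem \ref{Th.main} below) without this apparatus. No result of \cite{T} or \cite{T2} is used. We rely only on the textbook facts listed in Section 2. Some remarks are in order.

(\textbf{R}1) The new ingredient is Lemma \ref{Lm.super}. It gives a function on dyadic cubes, with values in $[0,1]$, which is bounded below on thick cubes, never increases in the mean on passing to children, and decreases in the mean by a factor close to $2^{d-n}$ on thin cubes. This one function replaces both the packing theorem and the cavity theorem. It is built from the additivity of dyadic content below an unsaturated cube, familiar from proofs of Frostman's lemma. We exploit it by the usual Bellman function argument for Carleson embeddings \cite{NT}.

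(\textbf{R}2) The space $\X$, the maximal function and the extension operator are Tyulenev's. So is the idea of comparing all averages near a point with the average over the smallest relevant cube \cite[Section 6]{T}. We combine that idea with a one-step induction, which yields the gradient bound, the convergence and the identification of the trace together.

(\textbf{R}3) The norm of $\X$ is not in general determined by the $\cH^{d^{*}}$-class of a function. The first inclusion in (\textbf{Q}1) therefore requires a choice of representatives, which is left implicit in \cite{T}. We show that a linear and bounded choice exists. Completeness of $\X$ is the subject of a separate lemma in \cite{T}; it is not part of the main theorem and is not discussed here.

\medskip
\textbf{Structure of the paper.} \textit{Section 2} fixes notation. \textit{Section 3} constructs the supermartingale. \textit{Sections 4 and 5} define the space and the extension operator and give the pointwise estimate for the latter. \textit{Sections 6 and 7} contain the reverse and the direct trace theorems. The main theorem is stated and proved in \textit{Section 8}.

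\section{Preliminaries}

Distances in $\R$ are measured in the uniform norm, and $|E|$ is the Lebesgue measure of $E$. Cubes are \textit{closed}, with sides parallel to the axes. We write $l(Q)$ for the side length of $Q$, $cQ$ for its concentric dilate, $Q_{l}(x)$ for the cube of side $l$ centered at $x$, and $F_{Q}:=\fint_{Q}F\,dx$. Put $Q_{0}:=[0,1]^{n}$. Let $\cD_{k}$ be the family of dyadic cubes of side $2^{-k}$ and let $\cD_{+}:=\bigcup_{k\ge0}\cD_{k}$. For a dyadic cube $Q$, we denote by $\operatorname{ch}(Q)$ the set of its $2^{n}$ children and by $Q^{(j)}$ its dyadic ancestor of side $2^{j}l(Q)$.

For $s\in(0,n]$, the content $\cH^{s}_{\infty}(E)$ is the infimum of $\sum_{i}l(P_{i})^{s}$ over all coverings of $E$ by dyadic cubes $P_{i}$. It is countably subadditive and has the same null sets as the Hausdorff measure $\cH^{s}$. On subsets of $Q_{0}$ it is at most $1$ and nonincreasing in $s$.

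\subsection{Classical facts}

The Poincar\'e inequality gives, for cubes $Q\subset P$ and $F\in W^{1}_{1}(\operatorname{int}P)$,
\begin{equation}\label{eq.Poincare}
|F_{Q}-F_{P}|\le C(n)\frac{|P|}{|Q|}\,l(P)\fint_{P}|\nabla F|\,dx.
\end{equation}
Let $M$ be the uncentered Hardy--Littlewood maximal operator over cubes. Its weak type $(1,1)$ bound \cite[Chapter 1]{St} gives Kolmogorov's inequality: for every cube $B$,
\begin{equation}\label{eq.Kolmogorov}
\int_{B}(Mu)^{t}\,dx\le C(n,t)|B|^{1-t}\|u\|_{L_{1}}^{t},\qquad 0<t<1.
\end{equation}

A point $x$ is a \textit{Lebesgue point} of $F$ if $\fint_{Q_{l}(x)}|F-b|\,dy\to0$ as $l\to0$ for some $b\in\mathbb R$. We set $\overline F(x):=b$ at such points and $\overline F(x):=0$ elsewhere. This defines a Borel representative of $F$.

\begin{ThA}[{\cite[Theorems 5.1.13 and 6.2.1]{AH}, \cite[Section 2.4.3]{EG}}]\label{Th.Lebesgue}
Let $r\in(1,n]$, $s\in(n-r,n]$, $F\in W^{1}_{r}(\R)$ and $u\in L_{r}(\R)$. Then $\cH^{s}$-almost every $x$ is a Lebesgue point of $F$ and satisfies $\lim_{l\to0}l^{r-n}\int_{Q_{l}(x)}|u|^{r}\,dy=0$.
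\end{ThA}

\begin{ThA}[Frostman's lemma, {\cite[Theorem 8.8]{Mat}}]\label{Th.Frostman}
If $E$ is a bounded Borel set with $\cH^{s}_{\infty}(E)>0$, then there is a Borel probability measure $\mu$ with $\mu(E)=1$ and $\mu(P)\le C(n)\,l(P)^{s}/\cH^{s}_{\infty}(E)$ for all cubes $P$.
\end{ThA}

For $r$, $s$, $F$ as in Theorem \ref{Th.Lebesgue}, the \textit{$s$-trace} $\Tr|^{s}_{S}F$ is the class of $\overline F|_{S}$ modulo $\cH^{s}$-null sets. The space $W^{1}_{r}(\R)|^{s}_{S}$ of all $s$-traces carries the quotient norm.

\subsection{Thick cubes and Frostman-type measures}

Let $S\subset Q_{0}$, $d\in(0,n]$ and $\lambda\in(0,1)$. A cube $Q\in\cD_{+}$ is \textit{$(d,\lambda)$-thick} if $\cH^{d}_{\infty}(S\cap Q)\ge\lambda\,l(Q)^{d}$, and \textit{thin} otherwise. We denote the family of thick cubes by $\cF$ and put $\cF_{k}:=\cF\cap\cD_{k}$. Thick cubes meet $Q_{0}$, so they lie in $3Q_{0}$.

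\begin{Def}[\cite{T}]
For compact $S$, the class $\mathfrak M^{d}(S)$ consists of the sequences of Borel measures $\{\fm_{k}\}_{k\ge0}$ which satisfy, for some $C_{1},C_{2},C_{3}>0$ and all $k,j\ge0$:

(\textbf{M}1) $\operatorname{supp}\fm_{k}=S$;

(\textbf{M}2) $\fm_{k}(P)\le C_{1}l(P)^{d}$ for all cubes $P$ with $l(P)\le2^{-k}$;

(\textbf{M}3) $\fm_{k}(Q)\ge C_{2}\cH^{d}_{\infty}(S\cap Q)$ for all $Q\in\cD_{k}$;

(\textbf{M}4) $\fm_{k}=w_{k}\fm_{0}$, where $w_{k}\in L_{\infty}(\fm_{0})$ and $C_{3}^{-1}2^{(d-n)j}w_{k+j}\le w_{k}\le C_{3}w_{k+j}$.
\end{Def}

Most of the proof needs less structure.

\begin{Def}
A Borel probability measure $\mu$ on a dyadic cube $Q$ is \textit{$(d,A)$-Frostman on $Q$} if
\begin{equation}\label{eq.growth}
\mu(P)\le A\,\bigl(l(P)/l(Q)\bigr)^{d}\qquad\text{for all dyadic cubes }P.
\end{equation}
For a Borel set $S$, a \textit{$(d,A)$-Frostman family} is a family $\{\mu_{Q}\}_{Q\in\cF}$ in which $\mu_{Q}$ is $(d,A)$-Frostman on $Q$ and $\mu_{Q}(S)=1$.
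\end{Def}

Such measures vanish on $\cH^{d}$-null sets. Taking $P=Q$ gives $A\ge1$, so \eqref{eq.growth} matters only for $l(P)\le l(Q)$, and it persists when $d$ is decreased. By Theorem \ref{Th.Frostman}, every Borel set $S\subset Q_0$ has a Frostman family with $A=C(n)/\lambda$. By (\textbf{M}1)--(\textbf{M}3), each $\{\fm_{k}\}\in\mathfrak M^{d}(S)$ generates one with $A=C_{1}/(C_{2}\lambda)$, namely
\begin{equation}\label{eq.family}
\mu_{Q}:=\frac{\fm_{k}\lfloor_{Q}}{\fm_{k}(Q)},\qquad Q\in\cF_{k}.
\end{equation}

\section{Combinatorial tools}

\textit{The following data are fixed in Sections 3--7:}

(\textbf{D}1) numbers $d>0$ and $q$ with $1<q<n-d$;

(\textbf{D}2) a Borel set $S\subset Q_{0}$ and a number $\lambda$ with $0<\lambda<\cH^{d}_{\infty}(S)$.

In particular, $\lambda<1$ and $Q_{0}\in\cF$. We write $h(E):=\cH^{d}_{\infty}(S\cap E)$. We begin with a known density property (compare \cite{T2,CS}).

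\begin{Lm}\label{Lm.density}
$\cH^{d}$-almost every point of $S$ lies in arbitrarily small thick cubes.
\end{Lm}

\begin{proof}
Fix $Q\in\cD_{+}$ and let $E$ be the set of points of $S\cap Q$ that lie in no thick cube of side at most $l(Q)$. To compute $\cH^{d}_{\infty}(E)$ it suffices to use coverings by cubes $P_{i}$ that meet $E$ and have side at most $l(Q)$. These cubes are thin, so $\cH^{d}_{\infty}(E)\le\sum h(P_{i})\le\lambda\sum l(P_{i})^{d}$. Hence $\cH^{d}_{\infty}(E)\le\lambda\cH^{d}_{\infty}(E)$, and $E$ is null. Now take the union over $Q$.
\end{proof}

\subsection{A supermartingale}

If cubes were half-open, the function $v(Q)=h(Q)/l(Q)^{d}$ would satisfy the next lemma. Closed cubes share content along their faces, and we compensate by giving the faces small weights.

\begin{Lm}\label{Lm.super}
There are $\gamma>0$ and $\theta\in(0,2^{-q})$, depending only on $n,d,q,\lambda$, and a function $v:\cD_{+}\to[0,1]$ such that:

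{\rm(\textbf{V}1)} $v(Q)\ge\gamma$ if $Q$ is thick, and $v(Q)=0$ if $Q\cap S=\emptyset$;

{\rm(\textbf{V}2)} $2^{-n}\sum_{Q'\in\operatorname{ch}(Q)}v(Q')\le v(Q)$ for every $Q$;

{\rm(\textbf{V}3)} $2^{-n}\sum_{Q'\in\operatorname{ch}(Q)}v(Q')\le\theta\,v(Q)$ if $Q$ is thin.
\end{Lm}

\begin{proof}
\textit{Step 1.} Choose $\delta\in(0,1)$ so small that
\[
(1+2\delta)^{n}\lambda<1\qquad\text{and}\qquad\theta:=2^{d-n}(1+6^{n}\delta)<2^{-q}.
\]
A \textit{face} of $Q=\prod[a_{i},b_{i}]$ is a product $G=\prod G_{i}$ in which each $G_{i}$ is $\{a_{i}\}$, $(a_{i},b_{i})$ or $\{b_{i}\}$. The $3^{n}$ faces partition $Q$, and $\codim G$ is the number of one-point factors. Put
\[
\Lambda(Q):=\sum_{G\text{ face of }Q}\delta^{\codim G}h(G),\qquad v(Q):=\min\Bigl\{1,\frac{\Lambda(Q)}{l(Q)^{d}}\Bigr\}.
\]
Subadditivity and monotonicity of $h$ give
\begin{equation}\label{eq.Lambda}
\delta^{n}h(Q)\le\Lambda(Q)\le(1+2\delta)^{n}h(Q).
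\end{equation}
Thus (\textbf{V}1) holds with $\gamma=\delta^{n}\lambda$.

\textit{Step 2.} Let $G$ be a face of $Q$ and let $l:=l(Q)$, so that $h(G)\le l^{d}$. Removing the midpoint of each interval factor splits $G$ into $2^{\dim G}$ \textit{pieces}. Let $\sigma(G)$ be the sum of $h$ over these pieces. We claim that
\begin{equation}\label{eq.pieces}
\sigma(G)\le h(G)\quad\text{if }h(G)<l^{d},\qquad\sigma(G)\le2^{\dim G-d}h(G)\quad\text{if }h(G)=l^{d}.
\end{equation}
In the first case, take any dyadic covering $\{P_{i}\}$ of $S\cap G$ with $\sum l(P_{i})^{d}<l^{d}$. Each $P_{i}$ has side at most $l/2$ and therefore meets at most one piece. So $\sigma(G)\le\sum l(P_{i})^{d}$, and we pass to the infimum. In the second case it suffices to note that each piece has content at most $(l/2)^{d}$.

There are $6^{n}$ pairs $(Q',G')$ with $Q'\in\operatorname{ch}(Q)$ and $G'$ a face of $Q'$. Each such $G'$ lies in a unique face $G$ of $Q$. Either $G'$ is a piece of $G$, in which case it has the same codimension and is a face of just one child, or $\codim G'>\codim G$. Hence
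\begin{equation}\label{eq.children}
\sum_{Q'\in\operatorname{ch}(Q)}\Lambda(Q')\le\sum_{G\text{ face of }Q}\delta^{\codim G}\bigl(\sigma(G)+6^{n}\delta\,h(G)\bigr).
\end{equation}

\textit{Step 3.} If $v(Q)=1$, then (\textbf{V}2) is trivial, and $Q$ is thick by \eqref{eq.Lambda} and the choice of $\delta$. Suppose that $v(Q)<1$. If $\sigma(G)\le\kappa\,h(G)$ for all faces $G$ of $Q$, then \eqref{eq.children} gives
\[
2^{-n}\sum_{Q'\in\operatorname{ch}(Q)}v(Q')\le2^{d-n}(\kappa+6^{n}\delta)\,v(Q).
\]
If $Q$ is thin, every face has $h(G)<l^{d}$. By \eqref{eq.pieces} we may take $\kappa=1$, which proves (\textbf{V}3). In general, the open face satisfies $h(\operatorname{int}Q)\le\Lambda(Q)<l^{d}$, and the other faces have dimension at most $n-1$. Since $d<n-1$, we may take $\kappa=2^{n-1-d}$. The resulting factor is at most $\frac12+\theta<1$, which proves (\textbf{V}2).
\end{proof}

\subsection{The packing estimate}

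For $j\ge1$, let $\cG_{j}$ be the family of thick cubes $Q$ with $l(Q)\le2^{-j}$ whose ancestors $Q^{(1)},\dots,Q^{(j)}$ are all thin.

\begin{Prop}\label{Prop.packing}
Let $a:\cD_{+}\to[0,\infty)$, and let $u$ be a measurable function with $u\ge a(P)$ on $P$ for every $P\in\cD_{+}$. Then, for all $j\ge1$,
\[
\sum_{Q\in\cG_{j}}|Q|\,a(Q^{(j)})\le\frac{\theta^{j}}{\gamma(1-\theta)}\int_{3Q_{0}}u\,dx.
\]
\end{Prop}

\begin{proof}
Put $V(P):=v(P)|P|$, and note that $V(P)=0$ unless $P\subset3Q_{0}$. For a thin cube $P$, applying (\textbf{V}3) $j$ times gives $\sum\{V(Q):Q\in\cG_{j},\ Q^{(j)}=P\}\le\theta^{j}V(P)$. Hence, by (\textbf{V}1),
\begin{equation}\label{eq.decay}
\sum_{Q\in\cG_{j}}|Q|\,a(Q^{(j)})\le\frac{\theta^{j}}{\gamma}\sum_{P\text{ thin}}V(P)\,a(P).
\end{equation}
By (\textbf{V}2), (\textbf{V}3) and telescoping, every $R\in\cD_{+}$ satisfies
\[
(1-\theta)\sum_{P\subset R,\ P\text{ thin}}V(P)\le\sum_{P\subset R}\Bigl(V(P)-\sum_{P'\in\operatorname{ch}(P)}V(P')\Bigr)\le|R|.
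\]
Apply this to the maximal cubes among those $R\in\cD_{+}$ with $R\subset3Q_{0}$ and $a(R)>t$. They do not overlap and they lie in $\{u>t\}$, so
\[
(1-\theta)\sum_{P\text{ thin},\ a(P)>t}V(P)\le|\{x\in3Q_{0}:u(x)>t\}|.
\]
Integrate over $t>0$ and insert the result in \eqref{eq.decay}.
\end{proof}

\section{The maximal function and the intermediate space}

\textit{In Sections 4--7 we also fix:}

(\textbf{D}3) a number $c\ge7$ and a $(d,A)$-Frostman family $\{\mu_{Q}\}_{Q\in\cF}$.

The definitions of this section and the next are those of \cite{T}, where the family is \eqref{eq.family}. A Borel function $f:S\to\mathbb R$ is \textit{admissible} if it is integrable with respect to every $\mu_{Q}$. We then write $\av{Q}:=\int f\,d\mu_{Q}$.

\begin{Def}\label{Def.max}
For $Q\in\cF$, let $\cK(Q)$ be the family of all $P\in\cF$ such that $l(P)\ge l(Q)$, $Q\subset cP$, and every ancestor of $Q$ with side strictly between $l(Q)$ and $l(P)$ is thin. For admissible $f$, put
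\begin{gather*}
\Phi_{f}(Q,P):=\frac1{l(Q)}\iint|f(y)-f(z)|\,d\mu_{Q}(y)\,d\mu_{P}(z),\\
f^{\natural}(x):=\sup\{\Phi_{f}(Q,P):Q\in\cF,\ x\in cQ,\ P\in\cK(Q)\},
\end{gather*}
with $\sup\emptyset:=0$, and let $\cN(f):=\|f\|_{L_{q}(\mu_{Q_{0}})}+\|f^{\natural}\|_{L_{q}(\R)}$.
\end{Def}

It follows at once that
\begin{equation}\label{eq.basic}
|\av{P}-\av{Q}|\le l(Q)f^{\natural}(x)\qquad\text{if }Q\in\cF,\ P\in\cK(Q),\ x\in cQ.
\end{equation}

\begin{Def}\label{Def.X}
Let $S$ be compact, let $d^{*}\in[d,n]$, and let $\{\mu_{Q}\}$ be generated by $\{\fm_{k}\}\in\mathfrak M^{d}(S)$. For a Borel function $f$ on $S$ and $d'\in[d,d^{*}]$, let $S_{f}(d')$ be the set of $x\in S$ with the following property. For all $\{\widetilde\fm_{k}\}\in\mathfrak M^{d'}(S)$, $\lambda'\in(0,1)$ and $c'\ge1$,
\[
\fint_{Q}|f-f(x)|\,d\widetilde\fm_{k}\to0\qquad\text{as }k\to\infty,
\]
uniformly over the $(d',\lambda')$-thick cubes $Q\in\cD_{k}$ with $x\in c'Q$. The space $\X=\X^{d^{*}}_{q,d,\{\fm_{k}\}}(S)$ consists of the Borel functions $f:S\to\mathbb R$ such that

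(1) $\cH^{d^{*}}(S\setminus S_{f}(d'))=0$ for every $d'\in[d,d^{*}]$;

(2) $\|f\|_{\X}:=\|f\|_{L_{q}(\fm_{0})}+\|f^{\natural}\|_{L_{q}(\R)}<\infty$.

\noindent Two functions are identified if their difference has norm zero.
\end{Def}

By (\textbf{M}4), functions in $L_{q}(\fm_{0})$ are admissible. Moreover, $\|f\|_{\X}$ is comparable to $\cN(f)$, because $C_{2}\lambda\le\fm_{0}(Q_{0})\le C_{1}$.

\section{The extension operator}

For each $k\ge0$, fix a smooth nonnegative partition of unity $\{\psi_{R}\}_{R\in\cD_{k}}$ with
\[
\operatorname{supp}\psi_{R}\subset\tfrac65R,\qquad\sum_{R\in\cD_{k}}|\nabla\psi_{R}|\le C_{\psi}2^{k}.
\]
Let $\widetilde\cF_{k}$ be the family of cubes of $\cD_{k}$ that meet a cube of $\cF_{k}$. For admissible $f$ and $R\in\widetilde\cF_{k}$, let $b_{R}$ be the arithmetic mean of the numbers $\av{P}$ over all $P\in\cF_{k}$ that meet $R$. Define smooth functions
\begin{equation}\label{eq.recursion}
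f_{0}:=\av{Q_{0}}\sum_{R\in\cD_{0},\ R\subset3Q_{0}}\psi_{R},\qquad f_{k}:=f_{k-1}+\sum_{R\in\widetilde\cF_{k}}\psi_{R}\,(b_{R}-f_{k-1}),\quad k\ge1.
\end{equation}

We say that a thick cube $P$ is \textit{near} $x$ if $\dist(x,P)\le\frac{11}{10}l(P)$. Two observations follow from the support condition on $\psi_{R}$.

(\textbf{N}1) If $R\in\widetilde\cF_{k}$ and $x\in\frac65R$, then all cubes entering $b_{R}$ are near $x$. So if $k\geq1$ and no cube of $\cF_{k}$ is near $x$, then $f_{k}=f_{k-1}$ in a neighborhood of $x$.

(\textbf{N}2) If $P\in\cF_{k}$ and $\dist(x,P)<\frac9{10}l(P)$, then every $R\in\cD_{k}$ with $x\in\frac65R$ meets $P$. So, in a neighborhood of $x$, we have $\sum_{\widetilde\cF_{k}}\psi_{R}=1$ and $f_{k}=\sum_{\widetilde\cF_{k}}\psi_{R}b_{R}$ when $k\ge1$, and $f_{0}=\av{Q_{0}}$ when $P=Q_{0}$.

If $S$ is compact, (\textbf{N}1) shows that $\{f_{k}(x)\}$ is eventually constant for $x\notin S$. Tyulenev's operator $\Ext=\Ext_{S,\{\fm_{k}\},\lambda}$ is given by
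\begin{equation}\label{eq.Ext}
\Ext f:=f\quad\text{on }S,\qquad\Ext f:=\lim_{k\to\infty}f_{k}\quad\text{on }\R\setminus S.
\end{equation}

\begin{Lm}\label{Lm.pointwise}
Let $f$ be admissible, let $k\ge2$, and let $Q\in\cF_{k}$ be near $x$. Then
\[
|f_{j}(x)-\av{Q}|\le2^{-k}f^{\natural}(x)\quad\text{for }j\in\{k-1,k\},\qquad|\nabla f_{k}(x)|\le4C_{\psi}f^{\natural}(x).
\]
\end{Lm}

\begin{proof}
Put $\omega:=2^{-k}f^{\natural}(x)$, which we may assume finite.

\textit{Step 1.} Let $\widehat Q$ be the smallest thick cube with $Q\subsetneq\widehat Q$ and $l(\widehat Q)<1$. If there is none, let $\widehat Q:=Q_{0}$. Write $l(\widehat Q)=2^{-i}$, so that $i<k$. In the first case $\dist(x,\widehat Q)\le\frac{11}{20}2^{-i}$. In the second, $\dist(x,\widehat Q)\le\frac{21}{10}2^{-k}\le\frac{21}{40}$, because $Q$ meets $Q_{0}$. Thus $\widehat Q$ is near $x$, and (\textbf{N}2) applies to it.

Let $i\le j\le k$ and let $P\in\cF_{j}$ be near $x$. The distance between $P$ and $Q^{(k-j)}$ is at most $\frac{11}{5}2^{-j}$ and is an integer multiple of $2^{-j}$. Hence it is at most $2\cdot2^{-j}$, and $Q\subset7P$. Together with the choice of $i$, this gives $P\in\cK(Q)$. Since $x\in cQ$, \eqref{eq.basic} yields $|\av{P}-\av{Q}|\le\omega$. By (\textbf{N}1),
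\begin{equation}\label{eq.bR}
|b_{R}-\av{Q}|\le\omega\qquad\text{if }R\in\widetilde\cF_{j},\ x\in\tfrac65R,\ i\le j\le k.
\end{equation}

\textit{Step 2.} We prove by induction on $j=i,\dots,k$ that
\begin{equation}\label{eq.induction}
|f_{j}(x)-\av{Q}|\le\omega,\qquad|\nabla f_{j}(x)|\le4C_{\psi}2^{j}\omega.
\end{equation}
Let $j=i$. By (\textbf{N}2), in a neighborhood of $x$ the function $f_{i}-\av{Q}$ equals $\sum_{\widetilde\cF_{i}}\psi_{R}(b_{R}-\av{Q})$ if $i\ge1$, and equals the constant $\av{Q_{0}}-\av{Q}$ if $i=0$. So \eqref{eq.induction} follows from Step 1.

Let $j>i$ and put $\eta_{j}:=\sum_{\widetilde\cF_{j}}\psi_{R}\in[0,1]$. By \eqref{eq.recursion},
\[
f_{j}=(1-\eta_{j})f_{j-1}+\sum_{\widetilde\cF_{j}}\psi_{R}b_{R},\qquad\nabla f_{j}=(1-\eta_{j})\nabla f_{j-1}+\sum_{\widetilde\cF_{j}}(b_{R}-f_{j-1})\nabla\psi_{R}.
\]
Thus $f_{j}(x)$ is a convex combination of numbers within $\omega$ of $\av{Q}$, and
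\[
|\nabla f_{j}(x)|\le4C_{\psi}2^{j-1}\omega+2\omega\,C_{\psi}2^{j}=4C_{\psi}2^{j}\omega.
\]
This proves \eqref{eq.induction}, which contains the lemma.
\end{proof}

\section{The reverse trace theorem}

In Sections 6 and 7, constants $C$ depend only on $n,d,q,\lambda,c,A,C_{\psi}$ and, where it occurs, $p$.

\begin{Th}\label{Th.reverse}
Let $f$ be admissible with $\cN(f)<\infty$. Then $\{f_{k}\}$ converges in $L_{q}(\R)$ and almost everywhere to a function $\cE f$, which depends linearly on $f$, and
\begin{equation}\label{eq.reverse}
\|\cE f\|_{W^{1}_{q}(\R)}\le C\cN(f).
\end{equation}
Suppose in addition that $s\in(n-q,n]$ and that, for $\cH^{s}$-almost every $x\in S$,
\begin{equation}\label{eq.regular}
\av{Q}\to f(x)\qquad\text{as }l(Q)\to0,\quad x\in Q\in\cF.
\end{equation}
Then $\overline{\cE f}=f$ at $\cH^{s}$-almost every point of $S$.
\end{Th}

\begin{proof}
\textit{Step 1.} If $P\in\cF_{1}$, then $Q_{0}\in\cK(P)$, so \eqref{eq.basic} gives $|\av{P}|\le|\av{Q_{0}}|+\inf_{P}f^{\natural}\le C\cN(f)$. Hence $\|f_{1}\|_{W^{1}_{q}}\le C\cN(f)$ by \eqref{eq.recursion}. For $k\ge2$ we have, everywhere on $\R$,
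\begin{equation}\label{eq.increments}
|f_{k}-f_{k-1}|\le2^{1-k}f^{\natural},\qquad|\nabla f_{k}|\le|\nabla f_{1}|+4C_{\psi}f^{\natural}.
\end{equation}
Indeed, at a point $x$ near which there is a cube of $\cF_{k}$, both bounds follow from Lemma \ref{Lm.pointwise}. At any other point, $f_{k}=f_{k-1}$ locally by (\textbf{N}1), and we use induction on $k$.

By \eqref{eq.increments}, the sequence converges in $L_{q}$ and wherever $f^{\natural}$ is finite, and its gradients are bounded in $L_{q}$ by $C\cN(f)$. Since $q>1$, the limit $F:=\cE f$ belongs to $W^{1}_{q}(\R)$ and satisfies \eqref{eq.reverse}.

\textit{Step 2.} Let $Q\in\cF_{k}$ with $k\ge2$. This cube is near each of its points. So Lemma \ref{Lm.pointwise} and \eqref{eq.increments} give $|F-\av{Q}|\le3\,l(Q)f^{\natural}$ almost everywhere on $Q$. By H\"older's inequality,
\begin{equation}\label{eq.compare}
|F_{Q}-\av{Q}|\le3\Bigl(l(Q)^{q-n}\int_{Q}(f^{\natural})^{q}\,dy\Bigr)^{1/q}.
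\end{equation}
Since $s>n-q>d$, Lemma \ref{Lm.density} shows that $\cH^{s}$-almost every $x\in S$ lies in a sequence of thick cubes $Q$ shrinking to $x$. By Theorem \ref{Th.Lebesgue}, for $\cH^{s}$-almost every such $x$, the right side of \eqref{eq.compare} tends to zero and $F_{Q}\to\overline F(x)$ along this sequence. Now \eqref{eq.regular} gives $\overline F(x)=f(x)$.
\end{proof}

\section{The direct trace theorem}

\textit{In this section we also fix} $p\in(n-d,n]$ and $F\in W^{1}_{p}(\R)$, and we put $g:=|\nabla F|$. The first lemma is a standard trace inequality (compare \cite{VT}). As $p>n-d$, it has a direct proof.

\begin{Lm}\label{Lm.trace}
If $\mu$ is $(d,A')$-Frostman on $Q\in\cD_{+}$, then
\begin{equation}\label{eq.trace}
\|\overline F-F_{Q}\|_{L_{p}(\mu)}\le C(n,d,p,A')\,l(Q)\Bigl(\fint_{Q}g^{p}\,dy\Bigr)^{1/p}.
\end{equation}
Moreover, there is an $\cH^{d}$-null set $Z$, depending only on $F$ and $p$, with the following property. For all $x\notin Z$ and $c',A'\ge1$, we have $\int|\overline F-\overline F(x)|\,d\mu\to0$ as $l(Q)\to0$, uniformly over the cubes $Q$ with $x\in c'Q$ and the $(d,A')$-Frostman measures $\mu$ on $Q$.
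\end{Lm}

\begin{proof}
For $j\ge0$ define $g_{j}\ge0$ by $g_{j}^{p}:=\sum_{P}\chi_{P}\fint_{P}g^{p}$, where $P$ runs over the dyadic subcubes of $Q$ of side $2^{-j}l(Q)$. By \eqref{eq.growth},
\[
\int g_{j}^{p}\,d\mu\le A'2^{j(n-d)}\fint_{Q}g^{p}.
\]
By Theorem \ref{Th.Lebesgue}, $\mu$-almost every $y\in Q$ is a Lebesgue point of $F$. Summing \eqref{eq.Poincare} along a nested sequence of dyadic cubes containing $y$, we get $|\overline F(y)-F_{Q}|\le Cl(Q)\sum_{j}2^{-j}g_{j}(y)$. Since $\sum_{j}2^{-j+j(n-d)/p}<\infty$, Minkowski's inequality gives \eqref{eq.trace}. In particular,
\[
\int|\overline F-\overline F(x)|\,d\mu\le|F_{Q}-\overline F(x)|+C(n,d,p,A')\Bigl(l(Q)^{p-n}\int_{Q}g^{p}\Bigr)^{1/p}.
\]
If $x\in c'Q$, then $Q\subset Q_{(c'+1)l(Q)}(x)$. So both terms tend to zero unless $x$ lies in the exceptional set $Z$ of Theorem \ref{Th.Lebesgue} for $F$ and $u=g$.
\end{proof}

\begin{Th}\label{Th.direct}
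The function $f:=\overline F|_{S}$ is admissible, satisfies \eqref{eq.regular} for $\cH^{d}$-almost every $x\in S$, and
\[
\cN(f)\le C\|F\|_{W^{1}_{p}(\R)}.
\]
\end{Th}

\begin{proof}
Lemma \ref{Lm.trace} gives admissibility, \eqref{eq.regular}, and the bound for $\|f\|_{L_{q}(\mu_{Q_{0}})}$. It remains to estimate $f^{\natural}$. Put
\[
a(R):=\Bigl(\fint_{3cR}g^{p}\Bigr)^{1/p},\qquad g^{*}:=\bigl(M(g^{p})\bigr)^{1/p},
\]
so that $a(R)\le g^{*}$ on $3cR$.

\textit{Step 1.} Let $Q\in\cF$ and $P\in\cK(Q)$. Let $m\ge0$ be the least integer with $l(P)\le2^{m+1}l(Q)$. By the definition of $\cK(Q)$, we have $Q\in\cG_{j}$ for $1\le j\le m$. Also $l(Q^{(m)})\le l(P)\le2l(Q^{(m)})$, and $Q\subset cP$ implies $P\subset(2c+3)Q^{(m)}\subset3cQ^{(m)}$. We have
\[
l(Q)\Phi_{f}(Q,P)\le\int|f-F_{Q}|\,d\mu_{Q}+|F_{Q}-F_{P}|+\int|f-F_{P}|\,d\mu_{P}.
\]
Estimate the two integrals by \eqref{eq.trace}. Estimate the middle term by \eqref{eq.Poincare} along the chain $Q,Q^{(1)},\dots,Q^{(m)},3cQ^{(m)},P$. This gives
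\[
\Phi_{f}(Q,P)\le C\sum_{j=0}^{m}2^{j}a(Q^{(j)}).
\]
The term with $j=0$ is at most $g^{*}$ on $cQ$, and $cQ\subset3cQ_{0}$. Therefore
\begin{equation}\label{eq.domination}
f^{\natural}\le Cg^{*}\chi_{3cQ_{0}}+C\sum_{j\ge1}2^{j}u_{j},\qquad u_{j}:=\sup_{Q\in\cG_{j}}a(Q^{(j)})\chi_{cQ}.
\end{equation}

\textit{Step 2.} Proposition \ref{Prop.packing}, applied to $a^{q}$ and $(g^{*})^{q}$, gives
\[
\|u_{j}\|_{L_{q}}^{q}\le c^{n}\sum_{Q\in\cG_{j}}|Q|\,a(Q^{(j)})^{q}\le C\theta^{j}\int_{3Q_{0}}(g^{*})^{q}.
\]
Since $2\theta^{1/q}<1$, the series in \eqref{eq.domination} converges in $L_{q}$. Using \eqref{eq.Kolmogorov} with $t=q/p$, we conclude that $\|f^{\natural}\|_{L_{q}}\le C\|g^{*}\|_{L_{q}(3cQ_{0})}\le C\|g\|_{L_{p}}$.
\end{proof}

\section{The main result}

\begin{Th}\label{Th.main}
Let $p\in(1,n]$ and $d^{*}\in(n-p,n]$, and let $S\subset Q_{0}$ be a compact set with $\lambda^{*}:=\cH^{d^{*}}_{\infty}(S)>0$. Let $\lambda\in(0,\lambda^{*})$ and $c\ge7$. Take any
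\[
0<\varepsilon<\min\{p-(n-d^{*}),\,p-1\},\qquad d\in(n-p,\,n-p+\varepsilon),\qquad\{\fm_{k}\}\in\mathfrak M^{d}(S),
\]
and put $\X:=\X^{d^{*}}_{p-\varepsilon,d,\{\fm_{k}\}}(S)$. Then the following hold, with $C$ depending only on $n,p,\varepsilon,d,\lambda,c$, on $C_{1},C_{2}$ and on $C_{\psi}$.

{\rm(1)} If $F\in W^{1}_{p}(\R)$, then $\overline F|_{S}\in\X$ and $\|\overline F|_{S}\|_{\X}\le C\|F\|_{W^{1}_{p}(\R)}$.

{\rm(2)} The operator $\Ext$ maps $\X$ linearly into $W^{1}_{p-\varepsilon}(\R)$ with norm at most $C$, and the $d^{*}$-trace of $\Ext f$ is the class of $f$ for every $f\in\X$.

{\rm(3)} There is a linear map $J:W^{1}_{p}(\R)|^{d^{*}}_{S}\to\X$ of norm at most $C$ such that $J\phi$ is a representative of $\phi$ for every $\phi$.

Thus, when each trace $\phi$ is represented by $f=J\phi$,
\begin{gather*}
W^{1}_{p}(\R)|^{d^{*}}_{S}\subset\X\subset W^{1}_{p-\varepsilon}(\R)|^{d^{*}}_{S},\\
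C^{-1}\|f\|_{W^{1}_{p-\varepsilon}(\R)|^{d^{*}}_{S}}\le\|f\|_{\X}\le C\|f\|_{W^{1}_{p}(\R)|^{d^{*}}_{S}},
\end{gather*}
and $\Ext$ is a bounded linear right inverse of $\Tr|^{d^{*}}_{S}$ acting from $W^{1}_{p}(\R)|^{d^{*}}_{S}$ into $W^{1}_{p-\varepsilon}(\R)$.
\end{Th}

\begin{proof}
Put $q:=p-\varepsilon$. The hypotheses give
\[
d>0,\qquad1<q<n-d<p,\qquad d^{*}>n-q,\qquad\lambda<\lambda^{*}\le\cH^{d}_{\infty}(S).
\]
Hence (\textbf{D}1)--(\textbf{D}3) hold with the family \eqref{eq.family}.

\textit{Step 1: proof of} (1). Let $f:=\overline F|_{S}$. The norm estimate is Theorem \ref{Th.direct}. Let $d'\in[d,d^{*}]$, $\{\widetilde\fm_{k}\}\in\mathfrak M^{d'}(S)$ and $\lambda'\in(0,1)$. The normalized restrictions of $\widetilde\fm_{k}$ to the $(d',\lambda')$-thick cubes of $\cD_{k}$ are $(d',A')$-Frostman with one constant $A'$, and hence $(d,A')$-Frostman. Lemma \ref{Lm.trace} then gives $S\setminus S_{f}(d')\subset Z$, and $\cH^{d^{*}}(Z)=0$. So $f\in\X$. Note that this step applies to every exponent in $(n-d,n]$ in place of $p$.

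\textit{Step 2: proof of} (2). If $f\in\X$, then \eqref{eq.regular} holds on $S_{f}(d)$, and so $\cH^{d^{*}}$-almost everywhere on $S$. By Theorem \ref{Th.reverse}, $\|\cE f\|_{W^{1}_{q}}\le C\|f\|_{\X}$ and $\overline{\cE f}=f$ at $\cH^{d^{*}}$-almost every point of $S$. In particular, $\cE f=f$ Lebesgue almost everywhere on $S$. By \eqref{eq.Ext}, $\Ext f$ and $\cE f$ are the same element of $W^{1}_{q}(\R)$.

\textit{Step 3: proof of} (3). Let $N$ be the kernel of $\Tr|^{d^{*}}_{S}$ in $W^{1}_{p}(\R)$. Choose a countable dense subset $\{F_{i}\}$ of $N$ and put
\[
S':=\{x\in S:\overline{F_{i}}(x)=0\text{ for all }i\}.
\]
This is a Borel set with $\cH^{d^{*}}(S\setminus S')=0$. Let $p_{1}$ be the midpoint of $(n-d,p)$ and let $d_{1}$ be the midpoint of $(n-p,n-p_{1})$. Then
\[
1<p_{1}<n-d_{1}<p,\qquad d^{*}>n-p_{1},\qquad\cH^{d_{1}}_{\infty}(S')\ge\cH^{d^{*}}_{\infty}(S')=\lambda^{*}>\lambda.
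\]
So Sections 3--7 apply to $S',d_{1},p_{1}$ in place of $S,d,q$, with a Frostman family supplied by Theorem \ref{Th.Frostman}. Let $\cE'$ be the corresponding operator and put $TF:=\cE'(\overline F|_{S'})$.

The map $T$ is linear, because $F\mapsto\overline F$ is linear up to $\cH^{d_{1}}$-null sets. By Theorems \ref{Th.direct} and \ref{Th.reverse}, it maps $W^{1}_{p}(\R)$ into $W^{1}_{p_{1}}(\R)$ with norm at most $C$. By the same theorems, $\overline{TF}=\overline F$ at $\cH^{d^{*}}$-almost every point of $S'$, and hence of $S$. Since $TF_{i}=0$ for all $i$, the operator $T$ vanishes on $N$. We may therefore define
\[
J(\Tr|^{d^{*}}_{S}F):=\overline{TF}|_{S}.
\]
Step 1, with $p_{1}$ in place of $p$, gives $\|\overline{TF}|_{S}\|_{\X}\le C\|F\|_{W^{1}_{p}}$. Taking the infimum over all $F$ with the given trace proves (3).

Finally, (3) gives the first inclusion and the second inequality, and (2) gives the second inclusion and the first inequality. The required right inverse is $\Ext\circ J$.
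\end{proof}

\begin{Remark}
If $\fm_{0}$ vanishes on $\cH^{d^{*}}$-null sets, then (3) is immediate from (1), since the norm of $\X$ does not depend on the representative. In general a choice is unavoidable. Suppose that $S$ is the disjoint union of nonempty compact sets $S_{1}$ and $S_{2}$ with $\cH^{d^{*}}(S_{1})=0$. Then $\chi_{S_{1}}$ is the restriction of a test function and represents the zero $d^{*}$-trace, while $\|\chi_{S_{1}}\|_{\X}>0$ by (\textbf{M}1). So the upper bound for $\|f\|_{\X}$ cannot hold for all representatives. Likewise, the second inclusion means that every $f\in\X$ represents a $d^{*}$-trace, and different elements of $\X$ may represent the same one.
\end{Remark}

\end{document}
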